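\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{setting}[lemma]{Setting}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\bX}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\fl}[1]{\lfloor #1\rfloor_h}
\allowdisplaybreaks

\begin{document}
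\title{Sharp and time-uniform strong convergence rates\\
for explicit space-time discrete approximations\\
of stochastic Burgers equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove strong convergence rates for an explicit space-time discrete scheme for
stochastic Burgers equations with additive noise. The constants do not depend on the
time horizon, and the step size is not coupled to the number of modes. Up to an
arbitrarily small loss, the temporal order is $1$ for every trace-class noise. For
space-time white noise the orders are $3/4$ in time and $1/2$ in space, and an explicit
postprocessing step raises them to $1$ and $3/2$. We also prove lower bounds for the
nonlinear equation and find the sharp orders of the scheme of Hutzenthaler, Jentzen,
Lindner, and Pu\v{s}nik. The proofs rest on (i) a strict contraction property of the
integrated error equation and (ii) an identification of the leading term of the
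temporal error.
\end{abstract}

\tableofcontents

\section{Introduction}

This article asks how fast explicit space-time discrete schemes can approximate the
stochastic Burgers equation
\begin{equation}\label{eq:SBE}
dX_t=(AX_t+c\,X_t\,\partial_xX_t)\,dt+B\,dW_t,\qquad X_0=\xi,
\end{equation}
when the error is measured in $L^p$ over the whole probability space. Here $A$ is the
Dirichlet Laplacian on $H=L^2((0,1))$, and we write $H_r=D((-A)^r)$. The nonlinearity is
not globally monotone, so Gronwall's lemma produces the exponential of a norm of the
solution, whose moments are hard to control. Pathwise rates (Alabert \&
Gy\"ongy~\cite{AG}, Bl\"omker \& Jentzen~\cite{BJ}) and strong convergence without a rate
(Jentzen et al.~\cite{JSW}) were therefore known earlier than strong rates. In this
introduction, ``order $a$'' stands for every order below $a$.

Our starting point is Hutzenthaler et al.~\cite[Theorem~1.1]{HJLP}. For
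$B\in\HS(H,H_\beta)$ with $\beta\in(0,1/2]$, that theorem gives the strong orders $\beta$
in time and $2\beta$ in space for a tamed-truncated exponential Euler scheme. Its authors
leave open whether these orders are optimal and ask for lower bounds in the case
$c\ne0$. Later results for trace-class noise concern multiplicative noise (Hutzenthaler
\& Link~\cite{HL}), weak Galerkin errors (Br\'ehier et al.~\cite{BCM}), and a
drift-implicit finite element scheme of strong temporal order $1/2$ under a mesh
condition (Li et al.~\cite{LXZ}).

Three recent articles treat space-time white noise. Cui \& Sun~\cite[Theorem~2]{CS}
obtain, on the torus and under a CFL condition, the strong orders $1/4$ in time and $1/2$
in space in the supremum norm. Lei \& Su~\cite[Theorem~2.1]{LS} discretize the
Cole--Hopf transform and obtain the mean square orders $1/2$ in time and $1/2-2\alpha$ in
space for $B=(-A)^\alpha$, $\alpha\in[0,1/4)$. Djurdjevac et
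al.~\cite[Theorem~2.1]{DGK26} prove, on the torus, that the accelerated exponential Euler
scheme has temporal order $3/4$ in probability. For nonlinearities without a derivative,
the temporal order $1$ and the spatial order $3/2$ are due to Djurdjevac et
al.~\cite{DGK24} and Anzeletti et al.~\cite{AGK}, respectively.

The estimates in \cite{CS,DGK26,HJLP,LS} concern a fixed bounded time interval. For the
white noise driven equation \eqref{eq:SBE} we know of no strong temporal order above
$1/2$ and of no temporal order above $3/4$ even in probability. Our main result,
Theorem~\ref{thm:main} below, goes beyond both values, holds uniformly on the time axis,
and covers a scale of noises from rougher than white to trace-class. The next theorem
contains its two principal special cases.

\begin{theorem}\label{thm:intro}
Let $H=L^2((0,1))$, let $A$ be the Dirichlet Laplacian on $H$, let $c\in\R$,
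$\xi\in D(A)$, $B\in L(H)$, let $P_N$ be the orthogonal projection onto the span of
$\sin(n\pi\,\cdot)$, $1\le n\le N$, let $F(y)=\frac c2(y^2)'$, let $(W_t)_{t\ge0}$ be an
$\Id_H$-cylindrical Wiener process, let $O_t=e^{tA}\xi+\int_0^te^{(t-r)A}B\,dW_r$, and let
$X$ be the space-time continuous mild solution of \eqref{eq:SBE}. For $h\in(0,1]$,
$N\in\N$ let $Y=Y^{h,N}$ satisfy $Y_0=P_N\xi$ and, for $m\in\N_0$, $t\in(mh,(m+1)h]$,
\begin{equation}\label{eq:schemeintro}
\begin{split}
Y_t={}&e^{(t-mh)A}Y_{mh}+\int_{mh}^te^{(t-r)A}P_NB\,dW_r\\
&+\one_{\{\|(Y_{mh})^2\|_H\le(h^{1/2}+N^{-1})^{-1/4}\}}\int_{mh}^te^{(t-r)A}P_NF(Y_{mh})\,dr,
\end{split}
\end{equation}
and let
\begin{equation}\label{eq:post}
\widetilde Y_t=Y_t+(\Id-P_N)O_t+c\,Y_t\,\partial_x\int_0^te^{(t-r)A}P_N(O_r-O_{h\lfloor r/h\rfloor})\,dr.
\end{equation}
Write $\mathcal E_{p,q}(Z)=\sup_{n\in\N_0}\big(\E\big[\sup_{t\in[n,n+1]}\|X_t-Z_t\|_{L^q((0,1))}^p\big]\big)^{1/p}$.
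Then for all $\eps,p\in(0,\infty)$ each of the following bounds holds with a constant $C$
which is independent of $h$ and $N$:
\begin{enumerate}[(i)]
\item if $\beta\in[0,1/2]$ and $B\in\HS(H,H_\beta)$, then
$\mathcal E_{p,2}(Y)\le C(h^{1-\eps}+N^{\eps-1-2\beta})$, and
\item if $B=\Id_H$, then
\[
\mathcal E_{p,\infty}(Y)\le C(h^{3/4-\eps}+N^{\eps-1/2})
\qquad\text{and}\qquad
\mathcal E_{p,\infty}(\widetilde Y)\le C(h^{1-\eps}+N^{\eps-3/2}).
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:intro} is contained in Corollary~\ref{cor:examples}. The recursion
\eqref{eq:schemeintro} is the accelerated exponential Euler scheme of Jentzen \&
Kloeden~\cite{JK} with a truncation of the kind used in \cite{JSW}. The two extra terms in
\eqref{eq:post} are not fed back into the recursion. The first restores the high
modes of the linear equation (cf.\ Lord \& Shardlow~\cite{LoS} and \cite{AGK,CS}). For
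$B=\Id_H$ the second costs one more Gaussian variable per mode and step; see
\eqref{eq:thetarec}. Our method also applies to the unchanged scheme of \cite{HJLP}, which
uses only Brownian increments (Theorem~\ref{thm:HJLP}). The orders compare as follows.

\begin{center}
\begin{tabular}{llccl}
noise & result & time & space & type of estimate\\\hline
$\HS(H,H_\beta)$ & \cite{HJLP} & $\beta$ & $2\beta$ & strong, on $[0,T]$\\
 & Theorem~\ref{thm:HJLP}, same scheme & $1/2+\beta$ & $1+2\beta$ & strong, on $[0,T]$\\
 & Theorem~\ref{thm:intro}, $Y$ & $1$ & $1+2\beta$ & strong, time-uniform\\\hline
white & \cite{CS} & $1/4$ & $1/2$ & strong, on $[0,T]$, CFL\\
 & \cite{LS} & $1/2$ & $1/2$ & mean square, on $[0,T]$\\
 & \cite{DGK26} & $3/4$ & -- & in probability, on $[0,T]$\\
 & Theorem~\ref{thm:intro}, $Y$ & $3/4$ & $1/2$ & strong, time-uniform\\
 & Theorem~\ref{thm:intro}, $\widetilde Y$ & $1$ & $3/2$ & strong, time-uniform
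\end{tabular}
\end{center}

The proof has two parts. The first is stability. The error solves a linear equation in
divergence form, so its antiderivative obeys a maximum principle. That this structure
replaces exponential moments by polynomial ones on bounded time intervals was shown, in
the dual $L^1$ form, by Cui \& Sun~\cite{CS}. We use in addition that the oscillation of
the antiderivative contracts strictly while the solutions are of moderate size. This
mechanism is familiar from the ergodic theory of the Burgers equation (see, e.g.,
Sinai~\cite{Sinai} and Djurdjevac \& Rosati~\cite{DR}). A pathwise bound for the scheme in
terms of independent random variables shows that such times are frequent, and an iteration
in the moment exponent transfers the estimate to the discrete equation without a CFL
condition. The second part is consistency. As in Butkovsky et al.~\cite{BDG} and
\cite{DGK24,DGK26}, we bound quadrature errors by a form of L\^e's stochastic sewing
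lemma~\cite{Le}. We combine it with a commutator estimate to show that the temporal error
is, to leading order, the product of the solution and an explicit Gaussian field. The
form of this term is modelled on the paracontrolled ansatz of Gubinelli et al.~\cite{GIP}.

We turn to optimality. By Theorem~\ref{thm:lower}, for $\beta<1/2$ the orders $1/2+\beta$
and $1+2\beta$ cannot be improved over the class $\HS(H,H_\beta)$ by any $P_N(H)$-valued
method based on equidistant Brownian increments. This answers the questions in
\cite{HJLP} on strong errors for these $\beta$. For white noise and $c\neq0$, no method
based on the values of $O$ on the time grid has temporal order above $3/4$, so the extra
Gaussian variables in \eqref{eq:post} cannot be dispensed with. Finally, by
Corollary~\ref{cor:minimal}, the smallest root mean square error attainable at a fixed
time from $n$ Wiener integrals is asymptotic to $(2\pi^2n)^{-1/2}$, and the postprocessed
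scheme attains it. We do not claim that the orders $1$ and $3/2$ are optimal
individually. We treat deterministic initial values only (\cite{LS} allows rough random
ones), the quadratic flux only (\cite{DGK26} allows others), and, on the torus, only data
and noise of spatial mean zero.

Section~\ref{sec:linear} collects linear estimates. Section~\ref{sec:stab} contains the a
priori bounds and the stability estimate, and Section~\ref{sec:cons} the consistency
estimates. They are combined in Section~\ref{sec:main}. Section~\ref{sec:appl} treats
concrete noises, the scheme of \cite{HJLP}, and lower bounds.

\subsection{General setting}

\begin{setting}\label{set:notation}
Let $\T=\R/2\mathbb Z$ carry the Lebesgue measure normalized to mass one, let
$\|\cdot\|_q$ be the $L^q(\T)$-norm (also for vector-valued functions), let $\partial$ be
the spatial derivative, and let $S_t=e^{t\partial^2}$. Let $h\in(0,1]$,
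$N\in\N\cup\{\infty\}$, $\ell=h^{1/2}+N^{-1}$, $\fl t=h\lfloor t/h\rfloor$, let $P_N$ be the
Fourier projection onto the modes $e^{i\pi kx}$, $|k|\le N$, and let $Q_N=\Id-P_N$. A
\emph{field} is a locally bounded measurable function $Z\colon[0,\infty)\times\T\to\R$. For
a field $Z$ let
\[
\bar Z_t=Z_{\fl t},\qquad(\K_NZ)_t=\int_0^tP_N\partial S_{t-r}Z_r\,dr,\qquad\K=\K_\infty .
\]
For $n\in\N_0$ let $J_n=[n,n+1]$, let $|Z|_{n,q}=\sup_{t\in J_n}\|Z_t\|_q$, and let
$|Z|_{n,C^\delta}$ be the norm of $Z$ in the H\"older space $C^\delta(J_n\times\T)$; both
are $0$ for $n=-1$. Let $(\Omega,\mathcal F,\mathbb P)$ be a probability space with a
normal filtration $(\mathcal F_t)_{t\ge0}$, let $\E_\sigma=\E[\,\cdot\,|\mathcal F_\sigma]$,
and for a random function $y$ on $\T$ and a random field $Z$ let
\[
[y]_{p,q}=\big\|x\mapsto\|y(x)\|_{L^p(\Omega)}\big\|_q,\qquad
\tn Z_{p,q}=\sup_{n\in\N_0}\big\||Z|_{n,q}\big\|_{L^p(\Omega)} .
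\]
\end{setting}

Constants hidden in $\lesssim$ may depend on the data and on exponents, but not on $h$,
$N$, $\omega$, or time and space variables. Unless stated otherwise, a bound containing
$p$ or $\eps$ is asserted for all $p\in[2,\infty)$ and all sufficiently small $\eps>0$. We
use $[yz]_{p,q}\le[y]_{2p,q}[z]_{2p,\infty}$ without comment.

\begin{setting}\label{set:main}
Assume Setting~\ref{set:notation}, let $H$ be the space of odd functions in $L^2(\T)$
(Dirichlet case) or of mean zero functions in $L^2(\T)$ (periodic case), let
$A=\partial^2$ on $H$, and let $H_r$, $r\in\R$, be the interpolation spaces associated to
$-A$. Let $c\in\R$, $f(y)=cy^2/2$, $\xi\in H$, $B\in L(H,H_{-1})$, and for $t>0$ define
$g_t\colon\T\to H$ by $\langle g_t(x),y\rangle_H=(S_tBy)(x)$. Let $q\in\{2,\infty\}$,
$s,s_0\in(0,2]$, and assume that
\begin{equation}\label{eq:R}
\sup_{t\in(0,1]}\big(t^{1-s/2}\|\partial^2S_t\xi\|_q+t^{(3-s)/2}\|\partial^2g_t\|_q\big)<\infty
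\end{equation}
holds as written and also with $(\infty,s_0)$ in place of $(q,s)$. Let $s_*=\min\{s,1\}$,
$\delta=\min\{s_0,1\}/8$, let $W$ be an $\Id_H$-cylindrical $(\mathcal F_t)$-Wiener
process, and let
\[
O_t(x)=S_t\xi(x)+\int_0^t\langle g_{t-r}(x),dW_r\rangle_H,\qquad
O^N=P_NO,\qquad D=O^N-\bar O^N,\qquad\Theta=\K D .
\]
Let $X$ and $Y$ be the continuous $H$-valued random fields which satisfy
\begin{equation}\label{eq:XY}
X=O+\K f(X),\qquad Y=O^N+\K_N(\chi f(\bar Y)),\qquad
\chi_t=\one_{\{\|\bar Y_t^2\|_2\le\ell^{-1/4}\}},
\end{equation}
and let $v=X-O$ and $U=v+O^N$. Call $B$ \emph{diagonal} if it is a real function of $A$.
\end{setting}

The fields $O$ and $X$ are constructed in Lemma~\ref{lem:OU} and
Corollary~\ref{cor:apriori}. In the Dirichlet case, restriction to $(0,1)$ turns
\eqref{eq:XY} into the mild form of \eqref{eq:SBE} and the recursion
\eqref{eq:schemeintro}. Operators act on $g_t$ in the variable $x$, and $|g_t|$ is the
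function $x\mapsto\|g_t(x)\|_H$. Setting~\ref{set:main} remains valid if $s$ is decreased or
$(q,s)$ is replaced by $(\infty,s_0)$, so every result below applies to these pairs too.

\section{Estimates for the heat semigroup and the stochastic convolution}\label{sec:linear}

\subsection{Deterministic smoothing estimates}

In this subsection we record heat kernel bounds in a form which is uniform in $N$. They
hold for Banach space valued functions, and hence for $g_t$ and for the norms
$[\,\cdot\,]_{p,q}$.

\begin{lemma}\label{lem:heat}
Assume Setting~\ref{set:notation} and let $k\in\N_0$, $1\le q_1\le q_2\le\infty$,
$\kappa=\frac12(k+\frac1{q_1}-\frac1{q_2})$, $\vartheta\ge0$. Then for $t>0$ and finite $N$
\begin{equation}\label{eq:QS}
\|Q_NS_ty\|_{q_1}\lesssim t^{-\eps}(N^2t)^{-\vartheta}\|y\|_{q_1},
\end{equation}
and, if $k\ge1$ or $y$ has mean zero, for $t>0$ and all $N$
\begin{equation}\label{eq:heat}
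\|\partial^kS_ty\|_{q_2}\lesssim t^{-\kappa}e^{-2t}\|y\|_{q_1},\qquad
\|P_N\partial^kS_ty\|_{q_2}\lesssim t^{-\kappa-\eps}e^{-t}\|y\|_{q_1}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:heat}]
All operators are convolutions with scalar kernels. The first bound in \eqref{eq:heat} is
the classical Gaussian estimate, combined for $t\ge1$ with the spectral gap $\pi^2>2$. The
bound for the Lebesgue constants and summation of the Fourier series show that the kernel
of $Q_NS_t$ has $L^1$-norm $\lesssim\min\{\log(2N),t^{-1/2}e^{-N^2t}\}$. Let
$\eps'=\eps/(1+\vartheta)\le1$. If $t\ge1$ or $N^2t\ge t^{-\eps'}$, the second entry gives
\eqref{eq:QS}. Otherwise $N\le1/t$, and
$\log(2N)\lesssim t^{-\eps'}\le t^{-\eps}(N^2t)^{-\vartheta}$. The second bound in
\eqref{eq:heat} follows from $P_N\partial^kS_t=\partial^kS_t-Q_NS_{t/2}\partial^kS_{t/2}$.
\end{proof}

\begin{lemma}\label{lem:K}
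Assume Setting~\ref{set:notation}. Then every field $G$ satisfies
\[
|\K_NG|_{n,C^{1/6}}+\ell^{-1/3}\big(|Q_N\K G|_{n,\infty}+|\overline{\K_NG}-\K G|_{n,\infty}\big)
\lesssim\sum_{j=0}^ne^{j-n}|G|_{j,2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
Apply Lemma~\ref{lem:heat} with $q_1=2$, $q_2=\infty$, $\eps=1/24$. The operator
$P_N\partial S_u$ has norm $\lesssim u^{-19/24}e^{-u}$. By the cases $k=3$ and $k=2$, an
increment $\tau$ in $u$ gains the factor $\min\{1,\tau/u\}\le(\tau/u)^{1/6}$, and a spatial
increment $x$ gains $(x^2/u)^{1/6}$. Replacing $P_N$ by $Q_N$ gains $(N^2u)^{-1/6}$. Since
$19/24+1/6<1$, integration in $u$ gives the first two bounds. The third follows from them
because $h^{1/6}\le\ell^{1/3}$.
\end{proof}

\subsection{Moment bounds for the stochastic convolution}

Lemma~\ref{lem:sup} converts bounds at fixed times into bounds for suprema.
Lemma~\ref{lem:OU} contains everything we need from assumption \eqref{eq:R}.

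\begin{lemma}\label{lem:sup}
Assume Setting~\ref{set:notation}, let $\delta\in(0,1)$, $q\in\{2,\infty\}$,
$\eta=\eta(h,N)\in(0,1]$, and let $Z$ be a random field with
$\||Z|_{n,C^\delta}\|_{L^p(\Omega)}\lesssim1$ and $[Z_t]_{p,q}\lesssim\eta$ for all $p$.
Then $\tn Z_{p,q}\lesssim\eta^{1-\eps}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sup}]
Replace the supremum by a maximum over a grid of mesh $\eta^{1/\delta}$, in $J_n$ if $q=2$
and in $J_n\times\T$ if $q=\infty$. This costs $\lesssim\eta$. The grid has
$\lesssim\eta^{-2/\delta}$ points, and $\|Z_t\|_{L^p(\Omega;L^2)}\le[Z_t]_{p,2}$ by
Minkowski's inequality. Thus $\tn Z_{p,q}\lesssim\eta^{1-2/(\delta p)}$. The left-hand side
increases with $p$, so the claim follows.
\end{proof}

\begin{lemma}\label{lem:OU}
Assume Setting~\ref{set:main}. Then the following holds for $r\ge0$, $t>0$, $x\in\R$.
\begin{enumerate}[(i)]
\item\label{OU1} If $\rho\in(0,s/2)$, then $[\partial^2S_tO^N_r]_{p,q}\lesssim t^{\rho-1}e^{-t}$,
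$[Q_NO_r]_{p,q}\lesssim N^{-2\rho}$, and
\[
[Q_NS_tO_r]_{p,q}\lesssim N^{-2\vartheta}t^{\rho-\vartheta}\ \ (\vartheta>\rho),\qquad
\|Q_Ng_t\|_q\lesssim N^{-2\vartheta}t^{\rho-\vartheta-1/2}\ \ (\vartheta\ge\rho).
\]
\item\label{OU2} If $\rho\in(0,s_*/2)$, then $\|P_Ng_t\|_q\lesssim t^{\rho-1/2}e^{-t}$,
$[O^N_r]_{p,q}\lesssim1$, and
\[
[O^N_r(\cdot+x)-O^N_r]_{p,q}\lesssim|x|^{2\rho},\qquad
[S_tO^N_r-O^N_r]_{p,q}+[O^N_{r+t}-O^N_r]_{p,q}\lesssim t^\rho .
\]
\item\label{OU3} The field $O$ has a continuous version,
$\||O^N|_{n,C^\delta}\|_{L^p(\Omega)}\lesssim1$, and there are i.i.d.\ random variables
$\zeta_j\ge1$, $j\in\N_0$, with finite moments of all orders such that
$|O|_{n,C^\delta}\lesssim\sum_{j=0}^ne^{j-n}\zeta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:OU}]
Let $\rho\in(0,s/2)$. Since $g_t=S_{t-u}g_u$, \eqref{eq:R} and \eqref{eq:heat} give
\[
\|P_N\partial^2S_t\xi\|_q+t^{1/2}\|P_N\partial^2g_t\|_q\lesssim t^{\rho-1}e^{-t}.
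\]
The identity $g_t=-\int_t^\infty\partial^2g_u\,du$ yields the first bound in (ii). With
$(\infty,s_0)$ in place of $(q,s)$, it shows that $O_t(x)$ is well defined. The variable
$\partial^2S_tO^N_r(x)$ is Gaussian with mean $P_N\partial^2S_{t+r}\xi(x)$ and variance at
most $\int_t^\infty|P_N\partial^2g_u|^2(x)\,du$. This proves the first bound in (i). Using
these bounds with $\rho+\eps$ together with \eqref{eq:QS}, we get for all $\vartheta\ge0$
\[
[Q_N\partial^2S_uO_r]_{p,q}+u^{1/2}\|Q_N\partial^2g_u\|_q\lesssim u^{\rho-1}(N^2u)^{-\vartheta}.
\]
Now use $S_tO_r=-\int_t^\infty\partial^2S_uO_r\,du$ and the corresponding identity for
$g_t$; for $t=0$ split the integral at $N^{-2}$. This proves (i).

The same representation gives $[O^N_r]_{p,q}\lesssim1$ and
$[S_tO_r^N-O_r^N]_{p,q}\lesssim t^\rho$. For $\rho<1/2$ it bounds the spatial increment by
a multiple of $\int_0^\infty u^{\rho-1}\min\{1,|x|u^{-1/2}\}\,du\lesssim|x|^{2\rho}$.
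Moreover, $[O^N_{r+t}-S_tO^N_r]_{p,q}^2\lesssim\int_0^t\|P_Ng_u\|_q^2\,du\lesssim t^{2\rho}$.
This proves (ii).

Item (ii) for $(\infty,s_0)$ and Kolmogorov's criterion give the first two claims in
(iii). Let $O^{(j)}_t=\int_j^{\min\{t,j+1\}}\langle g_{t-r},dW_r\rangle_H$ for $t\ge j$ and
$\zeta_j=1+\|O^{(j)}\|_{C^\delta([j,j+2]\times\T)}$. These variables are i.i.d., and they have
all moments by (ii) with $\xi=0$. For $n\ge j+2$ and $t\in J_n$ we have
$O^{(j)}_t=S_{t-j-1}O^{(j)}_{j+1}$, so $|O^{(j)}|_{n,C^\delta}\lesssim e^{j-n}\zeta_j$ by
\eqref{eq:heat}. Finally, $O_t=S_t\xi+\sum_{j\le n}O^{(j)}_t$ on $J_n$, and the first term
is bounded in $C^\delta(J_n\times\T)$ by (ii) with $B=0$.
\end{proof}

\section{Time-uniform a priori bounds and stability estimates}\label{sec:stab}

\subsection{Pathwise a priori bounds}

In this subsection we bound $X$ and $Y$ in terms of the variables $\zeta_j$ of
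Lemma~\ref{lem:OU}. Call nonnegative random variables $(a_n)_{n\in\N_0}$, which may depend
on $h$ and $N$, \emph{tempered} if
\[
a_n\lesssim\sum_{j=0}^ne^{\kappa(j-n)}\zeta_j^k
\]
for some $\kappa>0$, $k\ge1$ independent of $h$ and $N$. Tempered sequences have uniformly
bounded moments. By Jensen's inequality they are stable under sums, products, and powers.
They are also stable under $a_n\mapsto\sum_{j\le n}e^{j-n}a_j$.

The next lemma is an energy estimate in which $O$ is split into a small part and a regular
part (cf.\ Da Prato \& Gatarek~\cite{DPG}).

\begin{lemma}\label{lem:energy}
Assume Setting~\ref{set:main}, let $\Xi_n\ge1+|O|_{n,C^\delta}$ be tempered, let
$\psi\colon[0,\infty)\times\Omega\to\{0,1\}$ be measurable, let $G$ be a random field, let
$z=\K G$, and assume for all $n\in\N_0$ that
\begin{equation}\label{eq:Ghyp}
|G-\psi f(z+O)|\le\tfrac12|z|+\Xi_n\qquad\text{on }J_n\times\T .
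\end{equation}
Then $(|z|_{n,\infty})$ and $(|G|_{n,\infty})$ are tempered, with constants that do not
depend on $G$ and $\psi$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
The argument is pathwise. Fix $n$, extend $O|_{J_n}$ constantly in time, and mollify it in
space and time at the scale $((1+2|c|)\Xi_n)^{-1/\delta}$. The resulting function $\hat O$
has spatial mean zero and, with $k=1+2/\delta$, satisfies on $J_n\times\T$
\[
|O-\hat O|\le(1+2|c|)^{-1},\qquad|\hat O|\le\Xi_n,\qquad
|(\partial_t-\partial^2)\hat O|\lesssim\Xi_n^k .
\]
As $G$ is bounded, $y=z+\hat O$ belongs to $L^2(J_n;W^{1,2})\cap W^{1,2}(J_n;W^{-1,2})$. It
has mean zero and solves
\[
\partial_ty=\partial^2y+\partial(\psi f(y)+G')+(\partial_t-\partial^2)\hat O,
\qquad G'=G-\psi f(y).
\]
By \eqref{eq:Ghyp}, $|G'|\le|y|+2\Xi_n$. Since $\int_\T f(y)\partial y=0$ and
$\pi\|y\|_2\le\|\partial y\|_2$, we obtain
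\[
\tfrac12\tfrac d{dt}\|y\|_2^2\le-(1-\tfrac1\pi)\|\partial y\|_2^2+C\Xi_n^k\|\partial y\|_2
\le-\|y\|_2^2+C'\Xi_n^{2k}.
\]
Hence $\|z_t\|_2\le e^{n-t}\|z_n\|_2+C''\Xi_n^k$ for $t\in J_n$, and iteration in $n$ shows
that $(|z|_{n,2})$ is tempered. We have $|G|\lesssim z^2+\Xi_n^2$, so $(|G|_{n,1})$ is
tempered. By \eqref{eq:heat} with $q_1=1$, $q_2=4$, $\kappa=7/8$, so are $(|z|_{n,4})$ and
therefore $(|G|_{n,2})$. Lemma~\ref{lem:K} completes the proof.
\end{proof}

\begin{corollary}\label{cor:apriori}
Assume Setting~\ref{set:main}. Then the equation for $X$ in \eqref{eq:XY} has a unique
continuous solution, this solution is adapted, and $(|Z|_{n,\infty})$ is tempered for each
$Z\in\{O^N,v,X,U,Y\}$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:apriori}]
By \eqref{eq:heat}, Picard iteration in $C(\T)\cap H$ gives a unique, adapted, maximal
solution, which can cease to exist only if its supremum norm blows up. For $T'$ below the
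maximal time apply Lemma~\ref{lem:energy} with $\psi=\one_{[0,T']}$ and $G=\psi f(X)$. The
bound does not depend on $T'$. So $X$ is global, and the claim holds for $v$ and $X$.

Let $\Lambda_n=1+|O|_{n-1,C^\delta}+|O|_{n,C^\delta}$. The classical bound
$\|Q_Ny\|_\infty\lesssim N^{-\delta}\log(2N)\|y\|_{C^\delta(\T)}$ proves the claim for $O^N$
and $U$, and gives $|\bar O^N-O|_{n,\infty}\lesssim\ell^{\delta/2}\Lambda_n$. Now let
$G=\chi f(\bar Y)$ and $z=\K G$. The truncation ensures $\|G_t\|_2\lesssim\ell^{-1/4}$. By
Lemma~\ref{lem:K}, $|z|\lesssim\ell^{-1/4}$ and $|P_N\bar z-z|\lesssim\ell^{1/12}$.
Consequently there is a constant $C_0$ such that
\[
|\bar Y-(z+O)|_{n,\infty}\le C_0\ell^{\delta/2}\Lambda_n .
\]
If $|c|C_0\ell^{\delta/2}\Lambda_n\le\frac12$, then
$|G-\chi f(z+O)|\le\frac12|z|+C\Lambda_n$ on $J_n\times\T$. Otherwise
$\ell^{-1}\lesssim\Lambda_n^{2/\delta}$, and
$|G|+|f(z+O)|\lesssim\ell^{-1/2}+\Lambda_n^2\lesssim\Lambda_n^{1/\delta}$ there. In both
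cases \eqref{eq:Ghyp} holds with $\psi=\chi$ and $\Xi_n=C\Lambda_n^{1/\delta}$. Thus
$(|G|_{n,\infty})$ is tempered, and Lemma~\ref{lem:K} gives the claim for $Y=O^N+\K_NG$.
\end{proof}

\subsection{Stability of the linear error equation}

We first prove a deterministic estimate in Lemma~\ref{lem:contraction}. In
Proposition~\ref{prop:stab} we turn it into a moment estimate for the discretized
equation.

\begin{lemma}\label{lem:contraction}
Assume Setting~\ref{set:notation}, let $b,G,z$ be fields with $z=\K(bz+G)$, let $K\ge0$,
$\mu=1-e^{-K^2/2}/16$, and let $\nu(j,n)=\#\{i\colon j<i<n-1,\ |b|_{i,\infty}\le K\}$. Then,
with a universal constant,
\[
|z|_{n,\infty}\lesssim(1+|b|_{n-1,\infty}+|b|_{n,\infty})\sum_{j=0}^n\mu^{\nu(j,n)}|G|_{j,\infty}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
Approximate $b$ and $G$ in $L^8_{\rm loc}$ by smooth fields without increasing any of the
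norms $|\cdot|_{i,\infty}$. By \eqref{eq:heat}, $\K$ maps $L^8([0,T]\times\T)$ boundedly into
$L^\infty([0,T]\times\T)$. By the singular Gronwall lemma, solutions are unique and the
approximating solutions converge locally uniformly to $z$. We may therefore assume that
$b$ and $G$ are smooth. Then $z=\partial\phi$, where
\[
\partial_t\phi=\partial^2\phi+b\,\partial\phi+G,\qquad\phi_0=0 .
\]
The propagator of the homogeneous equation from time $r$ to time $t$ is the transition
operator over the time $t-r$ of the diffusion
$d\mathcal X_u=b_{t-u}(\mathcal X_u)\,du+\sqrt2\,d\mathcal B_u$ on $\T$, where $\mathcal B$
is a Brownian motion. In particular, it does not increase $\osc=\max-\min$.

Suppose that $[r,t]=J_i$ and $|b|_{i,\infty}\le K$. Let $\mathsf P_x$ be the law of
$\mathcal X_1$ given $\mathcal X_0=x$, and let $\mathsf P_x^0$ be this law for $b=0$. The
density of $\mathsf P^0_x$ is at least $1/2$. Girsanov's theorem and the Cauchy--Schwarz
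inequality give $\mathsf P_x^0(\mathcal A)^2\le e^{K^2/2}\mathsf P_x(\mathcal A)$ for Borel
sets $\mathcal A$. So $\mathsf P_x(\mathcal A)\ge1-\mu$ for all $x$ whenever $\mathcal A$
has measure at least $1/2$. Passing to complements where necessary, we get
$|\mathsf P_x(\mathcal A)-\mathsf P_{x'}(\mathcal A)|\le\mu$ for all $\mathcal A,x,x'$. The
propagator over $J_i$ thus contracts the oscillation by the factor $\mu$. Extend all
functions by zero to negative times. Duhamel's formula yields
\begin{equation}\label{eq:osc}
\osc\phi_a\le2\sum_{j=0}^n\mu^{\nu(j,n)}|G|_{j,\infty},\qquad a\in[n-1,n+1].
\end{equation}
Let $t\in J_n$, $L=1+|b|_{n-1,\infty}+|b|_{n,\infty}$, $\tau\in(0,1]$, and $a=t-\tau$. For
$r\in(a,t]$ we have
$z_r=\partial S_{r-a}\phi_a+\int_a^r\partial S_{r-u}(b_uz_u+G_u)\,du$. Hence
$m=\sup_{r\in(a,t]}(r-a)^{1/2}\|z_r\|_\infty$ satisfies
\[
m\le C\big(\osc\phi_a+L\tau^{1/2}m+\tau(|G|_{n-1,\infty}+|G|_{n,\infty})\big)
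\]
with a universal $C\ge1$. Choose $\tau=(2CL)^{-2}$, absorb the middle term, and use
\eqref{eq:osc} and $\|z_t\|_\infty\le\tau^{-1/2}m$.
\end{proof}

\begin{proposition}\label{prop:stab}
Assume Setting~\ref{set:main}, let $\eta=\eta(h,N)\ge0$, and let $b,w,\cR$ be random fields
such that
\[
w=\cR+\K_N(b\bar w),\qquad\tn b_{p,\infty}+\tn w_{p,q}\lesssim1,\qquad\tn\cR_{p,q}\lesssim\eta
\]
for all $p$. Assume that $(|b|_{n,\infty})$ is tempered or that $b$ vanishes after a fixed
time $T$. Then $\tn w_{p,q}\lesssim\eta+\ell^2$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
We claim that, for a suitable $K$ and in the notation of Lemma~\ref{lem:contraction},
\begin{equation}\label{eq:decay}
\|\mu^{\nu(j,n)}\|_{L^p(\Omega)}\lesssim(1+n-j)^{-2}.
\end{equation}
This is clear if $b$ vanishes after time $T$ or if $n-j\le2$. In the remaining case let
$m=n-j-2\ge1$. Temperedness gives constants $C_1,\kappa,k$ such that
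\[
\sum_{i=j+1}^{n-2}|b|_{i,\infty}\le C_1\sum_{i=j+1}^{n-2}\zeta_i^k+C_1\sum_{i=0}^je^{\kappa(i-j)}\zeta_i^k .
\]
Write the right-hand side as $K_0m+\mathcal Z$ with $K_0=C_1\E[\zeta_0^k]$. By independence
and the Marcinkiewicz--Zygmund inequality, $\|\mathcal Z\|_{L^{4p}(\Omega)}\lesssim m^{1/2}$.
Take $K=4K_0$. On $\{\nu(j,n)<m/2\}$ the left-hand side exceeds $2K_0m$, so that
$\mathcal Z>K_0m$. This event has probability $\lesssim m^{-2p}$, which proves
\eqref{eq:decay}.

Lemma~\ref{lem:contraction}, \eqref{eq:decay}, and H\"older's inequality show that
$z=\K(bz+G)$ implies $\tn z_{p,\infty}\lesssim\tn G_{3p,\infty}$. The field $z-\K G$ solves
the same equation with $b\,\K G$ in place of $G$. With Lemma~\ref{lem:K} we conclude that
\begin{equation}\label{eq:contstab}
z=\K(bz+G)\quad\text{implies}\quad\tn z_{p,\infty}\lesssim\tn G_{6p,2}.
\end{equation}
Now let $z=\K(b\bar w)$. Then $w=\cR+z-Q_Nz$, and $z=\K(bz+G)$ with
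$G=b(\bar\cR+P_N\bar z-z)$. Lemma~\ref{lem:K} gives
$\tn{Q_Nz}_{p,\infty}+\tn{P_N\bar z-z}_{p,\infty}\lesssim\ell^{1/3}\tn w_{2p,q}$. So
\eqref{eq:contstab} yields, for every $p$,
\[
\tn w_{p,q}\lesssim\eta+\ell^{1/3}\tn w_{24p,q}.
\]
Apply this inequality six times and use $\tn w_{24^6p,q}\lesssim1$.
\end{proof}

\section{Consistency estimates based on a sewing-type inequality}\label{sec:cons}

\subsection{A sewing-type inequality}

Item (i) of the next lemma is a special case of the stochastic sewing lemma \cite{Le}. We
include its short proof for the norms used here.

\begin{lemma}\label{lem:sew}
Assume Setting~\ref{set:notation}, let $\theta\in(1/2,1)$, $q\in\{2,\infty\}$,
$p\in[2,\infty)$, and let $Z$ be an adapted random field with $\sup_r[Z_r]_{p,q}<\infty$.
\begin{enumerate}[(i)]
\item If $[\E_\sigma Z_r]_{p,q}\le L(r-\sigma)^{\theta-1}$ for $a\le\sigma<r\le a'$, then
$[\int_a^{a'}Z_r\,dr]_{p,q}\lesssim L(a'-a)^\theta$.
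\item We have $[(\K_NZ)_t]_{p,q}\lesssim\langle Z\rangle_{p,q}$, where
$\langle Z\rangle_{p,q}=\sup_{0\le\sigma<r\le\sigma+1}(r-\sigma)^{1-\theta}[\E_\sigma Z_r]_{p,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sew}]
Burkholder's inequality at each $x$ gives $[\sum_id_i]_{p,q}^2\lesssim\sum_i[d_i]_{p,q}^2$
for martingale differences $d_i$. Let $(t_i)$ divide $[a,a']$ into $2^n$ equal intervals
with midpoints $t_i'$, and let $I_n=\sum_i\E_{t_i}\int_{t_i}^{t_{i+1}}Z_r\,dr$. Then
$[I_0]_{p,q}\lesssim L(a'-a)^\theta$, and
\[
I_{n+1}-I_n=\sum_i(\E_{t_i'}-\E_{t_i})\int_{t_i'}^{t_{i+1}}Z_r\,dr
\]
has norm $\lesssim2^{n(1/2-\theta)}L(a'-a)^\theta$. Moreover, $\int_a^{a'}Z_r\,dr-I_n$ is a
sum of $2^n$ martingale differences of norm $O(2^{-n})$, so it tends to zero. This proves
(i).

For (ii), split $[0,t)$ into the following \emph{blocks}, each with a scale $\tau$ and a
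weight $\mathsf w$, where $j\in\N$:
\begin{equation}\label{eq:blocks}
\begin{aligned}
&[t-2\tau,t-\tau]\cap[0,t]&&\text{with }\tau=2^{-j},\ \mathsf w=1,\\
&[t-j-1,t-j]\cap[0,t]&&\text{with }\tau=1,\ \mathsf w=e^{-j}.
\end{aligned}
\end{equation}
A block has length at most $\tau$, and its points $r$ satisfy $t-r\ge\tau$ and
$e^{r-t}\le\mathsf w$. By \eqref{eq:heat} and (i), applied to $P_N\partial S_{t-r}Z_r$, a
block contributes $\lesssim\mathsf w\tau^{\theta-1/2-\eps}\langle Z\rangle_{p,q}$. These
numbers are summable if $\eps<\theta-1/2$.
\end{proof}

\subsection{Temporal and spatial residuals}

In this subsection we insert $U$ into the scheme. The residual is
\begin{equation}\label{eq:res}
\K_Nf(\bar U)-v=\Sigma-\Gamma,
\end{equation}
where the temporal part $\Gamma$ and the spatial part $\Sigma$ are
\[
\Gamma=\K\big(f(U)-f(\bar U)\big),\qquad
\Sigma=Q_N\Gamma-Q_Nv-\K_N\big(f(X)-f(U)\big).
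\]
We estimate them in Proposition~\ref{prop:res}, after establishing the regularity of $v$.

\begin{lemma}\label{lem:v}
Assume Setting~\ref{set:main} and let $\rho\in(0,s_*/2)$, $Z\in\{X,U,\bar U\}$. Then
\[
[v_t-v_r]_{p,q}\lesssim|t-r|^{1/2+\rho},\qquad[Q_N(\K f(Z))_t]_{p,q}\lesssim N^{-1-2\rho}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:v}]
Corollary~\ref{cor:apriori} and \eqref{eq:heat} give
\[
[v_r(\cdot+x)-v_r]_{p,q}\lesssim\int_0^\infty u^{-1/2}\min\{1,|x|u^{-1/2}\}e^{-u}\,du\lesssim|x|^{2\rho}.
\]
By Lemma~\ref{lem:OU}\eqref{OU2} and Corollary~\ref{cor:apriori}, $Z_r$ and $f(Z_r)$ satisfy
the same bound. The kernel of $\partial S_u$ has mean zero, so
$[\partial S_uf(Z_r)]_{p,q}\lesssim u^{\rho-1/2}$. Therefore
\[
[v_{r+\tau}-v_r]_{p,q}\lesssim\int_0^\infty u^{\rho-1/2}\min\{1,\tau/u\}\,du\lesssim\tau^{1/2+\rho}.
\]
By \eqref{eq:QS} with $\vartheta\in\{0,1\}$, and with $\rho+\eps$ in place of $\rho$ in the
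bound for $\partial S_uf(Z_r)$, the same integral with $\tau=N^{-2}$ bounds
$[Q_N(\K f(Z))_t]_{p,q}$.
\end{proof}

\begin{proposition}\label{prop:res}
Assume Setting~\ref{set:main}. Then
\begin{enumerate}[(i)]
\item $\tn\Gamma_{p,q}+\tn\Theta_{p,q}\lesssim h^{(1+s_*)/2-\eps}$,
\item $\tn\Sigma_{p,q}+\tn{Q_NO}_{p,q}\lesssim N^{\eps-s}$, and
\item $\tn\Sigma_{p,q}\lesssim N^{\eps-1-s_*}$ if $B$ is diagonal.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
By Lemmas~\ref{lem:K} and~\ref{lem:OU}\eqref{OU3} and Corollary~\ref{cor:apriori}, all
these fields satisfy the H\"older assumption of Lemma~\ref{lem:sup}. It therefore suffices
to prove the bounds at fixed times in $[\,\cdot\,]_{p,q}$. Let $\rho\in(0,s_*/2)$,
$\theta\in(1/2,1)$, and $\vartheta=\rho+1-\theta$. Then $\rho<\vartheta<\rho+1/2<1$, and
$\vartheta$ can be taken arbitrarily close to $(1+s_*)/2$.

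\emph{Multiplication by $v$.} Let $Z\in\{D,Q_NO\}$ and $\sigma_j=r-2^{-j}(r-\sigma)$. Since
$v$ is adapted and continuous,
\begin{equation}\label{eq:tele}
\E_\sigma[v_rZ_r]=v_\sigma\E_\sigma Z_r+\sum_{j=0}^\infty
\E_\sigma\big[(v_{\sigma_{j+1}}-v_{\sigma_j})\,\E_{\sigma_{j+1}}Z_r\big].
\end{equation}
Lemma~\ref{lem:v} for $(\infty,s_0)$ gives $[v_t-v_{t'}]_{p,\infty}\lesssim|t-t'|^{1/2}$ for
$|t-t'|\le1$. So the $j$-th summand has norm
$\lesssim(2^{-j}(r-\sigma))^{\theta-1/2}\langle Z\rangle_{2p,q}$, and
\begin{equation}\label{eq:mult}
\langle vZ\rangle_{p,q}\lesssim\langle Z\rangle_{2p,q}.
\end{equation}

\emph{Temporal part.} We have
\begin{equation}\label{eq:split}
f(U)-f(\bar U)=\big(f(O^N)-f(\bar O^N)\big)+c\,vD+\tfrac c2(v-\bar v)(v+\bar v+2\bar O^N).
\end{equation}
Let $0\le\sigma<r\le\sigma+1$. If $r-\sigma\le2h$, then $D_r$ and
$f(O_r^N)-f(\bar O_r^N)$ have norm
$\lesssim h^\rho\lesssim h^\vartheta(r-\sigma)^{\theta-1}$. If $r-\sigma>2h$, let
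$t_2=r-\sigma$ and $t_1=\fl r-\sigma\ge t_2/2$. Then
\begin{equation}\label{eq:cond}
\begin{gathered}
\E_\sigma D_r=(S_{t_2}-S_{t_1})O^N_\sigma=\int_{t_1}^{t_2}\partial^2S_uO^N_\sigma\,du,\\
\E_\sigma\big[(O_r^N)^2-(\bar O_r^N)^2\big]
=\big((S_{t_1}+S_{t_2})O^N_\sigma\big)\,\E_\sigma D_r+\int_{t_1}^{t_2}|P_Ng_u|^2\,du .
\end{gathered}
\end{equation}
Lemma~\ref{lem:OU} gives $[\partial^2S_uO^N_\sigma]_{p,q}+\|P_Ng_u\|_q\|P_Ng_u\|_\infty\lesssim u^{\rho-1}$.
So both lines of \eqref{eq:cond} have norm
$\lesssim ht_2^{\rho-1}\le h^\vartheta t_2^{\theta-1}$. Hence
$\langle D\rangle_{p,q}+\langle f(O^N)-f(\bar O^N)\rangle_{p,q}\lesssim h^\vartheta$. The last
term in \eqref{eq:split} has norm $\lesssim h^{1/2+\rho}\le h^\vartheta$ by
Lemma~\ref{lem:v}. Now \eqref{eq:mult} and Lemma~\ref{lem:sew}(ii) prove (i).

\emph{Spatial part.} We may assume $N<\infty$. Let
$m_N=\int_0^\infty(|g_u|^2-|P_Ng_u|^2)\,du$ and $Z'=O^2-(O^N)^2-m_N$. Then
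\[
f(X)-f(U)=\tfrac c2Z'+c\,v\,Q_NO+\tfrac c2m_N .
\]
With $t=r-\sigma$ we have $\E_\sigma Q_NO_r=Q_NS_tO_\sigma$ and
\[
\E_\sigma Z'_r=\big(S_t(O_\sigma+O^N_\sigma)\big)\,Q_NS_tO_\sigma
-\int_t^\infty\langle g_u+P_Ng_u,Q_Ng_u\rangle_H\,du .
\]
Lemma~\ref{lem:OU}\eqref{OU2} gives
$\|g_u+P_Ng_u\|_\infty\lesssim u^{\delta-1/2}e^{-u}\lesssim u^{-1/2}$. By
Lemma~\ref{lem:OU}\eqref{OU1}, both conditional expectations have norm
$\lesssim N^{-2\vartheta}t^{\rho-\vartheta}=N^{-2\vartheta}t^{\theta-1}$. Thus
\eqref{eq:mult} and Lemmas~\ref{lem:sew}(ii) and~\ref{lem:v} yield
\[
[\Sigma_t+\tfrac c2(\K_Nm_N)_t]_{p,q}\lesssim N^{-2\vartheta}.
\]
For every $\rho'\in(0,s/2)$, Lemma~\ref{lem:OU}\eqref{OU1} gives
$[Q_NO_t]_{p,q}\lesssim N^{-2\rho'}$ and
$\|m_N\|_q\lesssim N^{-2\rho'}\int_0^\infty u^{\delta-1}e^{-u}\,du$. Since $s\le1+s_*$, this
proves (ii). Let $B$ be diagonal. In the periodic case $m_N$ is constant. In the Dirichlet
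case it is a series in the functions $2\sin^2(n\pi x)=1-\cos(2n\pi x)$, $n>N$. In both cases
$P_N\partial m_N=0$, which proves (iii).
\end{proof}

\subsection{The leading term of the temporal residual}

In this subsection we show that $\Gamma$ equals $cU\Theta$ up to a term of higher order. We
use the following standard properties of the Besov spaces
$\cC^\gamma=B^\gamma_{\infty,\infty}(\T)$ (see \cite[Chapter~2]{BCD} and
\cite[Appendix~A]{GIP}). For $\gamma\in(0,1)$, $\cC^\gamma$ is the H\"older space, and the
norm of $\cC^{-\gamma}$ is equivalent to $\sup_{u\in(0,1]}u^{\gamma/2}\|S_uy\|_\infty$. For
$\gamma\in\R$, $\kappa\in[0,2]$, $u\in(0,1]$, the map
$\partial\colon\cC^\gamma\to\cC^{\gamma-1}$ is bounded and
\begin{equation}\label{eq:besov}
u^{\kappa/2}\|S_uy\|_{\cC^{\gamma+\kappa}}+u^{-\kappa/2}\|S_uy-y\|_{\cC^{\gamma-\kappa}}\lesssim\|y\|_{\cC^\gamma}.
\end{equation}
For $0<\alpha'<\alpha<1$,
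\begin{equation}\label{eq:prod}
\|yd\|_{\cC^{-\alpha'}}\lesssim\|y\|_{\cC^\alpha}\|d\|_{\cC^{-\alpha'}},\qquad
\Big|\int_\T\psi d\Big|\lesssim\|\psi\|_{B^\alpha_{1,\infty}}\|d\|_{\cC^{-\alpha'}},
\end{equation}
where $\|\psi\|_{B^\alpha_{1,\infty}}=\|\psi\|_1+\sup_{x\ne0}|x|^{-\alpha}\|\psi(\cdot+x)-\psi\|_1$.

We abbreviate $\|y\|_{(\gamma)}=\|y\|_{L^p(\Omega;\cC^\gamma)}$; bounds for this norm are
again asserted for all $p$. Smoothing from $L^p$ to $L^\infty$ gives
$\|y\|_{\cC^{-\gamma_2}}\lesssim\sum_{j\ge0}2^{-j(\gamma_2-1/p)/2}\|S_{2^{-j}}y\|_p$. Taking
$p$ large, we find for $0\le\gamma_1<\gamma_2<1$ that
\begin{equation}\label{eq:negKol}
[S_uy]_{p,\infty}\lesssim\eta\,u^{-\gamma_1/2}\text{ for all $p$ and $u\in(0,1]$}
\quad\text{implies}\quad\|y\|_{(-\gamma_2)}\lesssim\eta .
\end{equation}

\begin{lemma}\label{lem:comm}
Assume Setting~\ref{set:notation} and let $0<\alpha'<\alpha<1$. Then for all
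$y\in\cC^\alpha$, $d\in C(\T)$, $x\in\T$, $y_0\in\R$, $u>0$,
\[
|\partial S_u(yd)(x)-y_0\,\partial S_ud(x)|\lesssim
u^{-1/2}e^{-u}\big(\|y\|_{\cC^\alpha}+u^{-\alpha/2}|y(x)-y_0|\big)\|d\|_{\cC^{-\alpha'}}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
By \eqref{eq:heat} and the description of $\cC^{-\alpha'}$ above,
\begin{equation}\label{eq:negsmooth}
\|\partial S_ud\|_\infty\lesssim(1+u^{-1/2-\alpha'/2})e^{-2u}\|d\|_{\cC^{-\alpha'}}.
\end{equation}
Together with \eqref{eq:prod} this settles the case $u\ge1$. For $u<1$ it allows us to
assume $y_0=y(x)$. We may also assume $x=0$ and $\|y\|_{\cC^\alpha}=1$. The left-hand side is
then $|\int_\T\psi d|$ with $\psi=k\,(y-y(0))$, where $k$ is the reflected kernel of
$\partial S_u$. Gaussian bounds give $\|\psi\|_1\lesssim u^{(\alpha-1)/2}$. This implies
$\|\psi(\cdot+x')-\psi\|_1\lesssim u^{-1/2}|x'|^\alpha$ for $|x'|\ge u^{1/2}$. For
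$|x'|<u^{1/2}$ we take the increment in each factor of $\psi$ separately and get
\[
\|\psi(\cdot+x')-\psi\|_1\lesssim u^{-1/2}|x'|^\alpha+|x'|\,u^{\alpha/2-1}\lesssim u^{-1/2}|x'|^\alpha .
\]
Hence $\|\psi\|_{B^\alpha_{1,\infty}}\lesssim u^{-1/2}$, and \eqref{eq:prod} applies.
\end{proof}

\begin{proposition}\label{prop:lead}
Assume Setting~\ref{set:main} with $q=\infty$ and $s\le1/2$. Then
\[
\tn{\Gamma-cU\Theta}_{p,\infty}+\tn{\K_N(\bar U^2\bar\Theta)}_{p,\infty}\lesssim h^{1/2+s-\eps}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:lead}]
Let $0<\alpha'<\alpha<s$, $\theta\in(1/2,3/4)$, $\gamma=(\alpha+\alpha')/2<1/2$, and
$\eta=h^{\gamma+1-\theta}$. The exponent of $\eta$ can be taken arbitrarily close to $1/2+s$.
By Lemma~\ref{lem:sup} it suffices to bound both fields at a fixed time $t$ in
$[\,\cdot\,]_{p,\infty}$ by a multiple of $\eta$.

\emph{Step 1: Besov bounds.} The spatial increment bounds in Lemma~\ref{lem:OU} and in the
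proof of Lemma~\ref{lem:v} and Kolmogorov's criterion give
$\|O^N_r\|_{(\tilde\alpha)}+\|f(X_r)\|_{(\tilde\alpha)}\lesssim1$ for all
$\tilde\alpha\in(0,s)$. Taking $\tilde\alpha>\alpha$, we get $\|v_r\|_{(1+\alpha)}\lesssim1$
from \eqref{eq:besov} and \eqref{eq:heat}. Since
$v_{r+\tau}-v_r=(S_\tau-\Id)v_r+\int_0^\tau S_u\partial f(X_{r+\tau-u})\,du$, it follows for
$\tau\le1$ that
\begin{equation}\label{eq:vbesov}
\|v_{r+\tau}-v_r\|_{(\alpha)}\lesssim\tau^{1/2},\qquad
\|v_{r+\tau}-v_r\|_{(-\alpha')}\lesssim\tau^{1/2+\gamma}.
\end{equation}
Choose $\rho$ with $\alpha/2<\rho<\min\{s/2,\gamma\}$. Lemma~\ref{lem:OU} gives
\[
[S_uD_r]_{p,\infty}\lesssim\int_0^h(u+\tau)^{\rho-1}d\tau+\Big(\int_0^h(u+\tau)^{2\rho-1}d\tau\Big)^{1/2}
\lesssim u^{\rho-\gamma}h^\gamma .
\]
As $2(\gamma-\rho)<\alpha'$, \eqref{eq:negKol} yields the first of the bounds
\begin{equation}\label{eq:Dbesov}
\|D_r\|_{(-\alpha')}\lesssim h^\gamma,\qquad
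\|\E_\sigma D_r\|_{(-\alpha')}\lesssim\eta\,(r-\sigma)^{\theta-1}\quad(0\le\sigma<r\le\sigma+1).
\end{equation}
The second follows from the first if $r-\sigma\le2h$. Otherwise \eqref{eq:cond} and
\eqref{eq:besov} bound its left-hand side by a multiple of
$h(r-\sigma)^{\gamma-1}\le\eta(r-\sigma)^{\theta-1}$.

\emph{Step 2: the second field.} By \eqref{eq:Dbesov},
$\langle S_uD\rangle_{p,\infty}\lesssim\eta u^{-\alpha'/2}$. Lemma~\ref{lem:sew}(ii) and
\eqref{eq:negKol} give $\|\Theta_r\|_{(-\gamma)}\lesssim\eta$. Since $\gamma<\alpha$,
\eqref{eq:prod} gives $\|U_r^2\Theta_r\|_{(-\gamma)}\lesssim\eta$. The norm of
$P_N\partial S_u\colon\cC^{-\gamma}\to L^\infty$ is integrable over $u\in(0,\infty)$, uniformly
in $N$. Therefore $[\K_N(\bar U^2\bar\Theta)_t]_{p,\infty}\lesssim\eta$.

\emph{Step 3: the first field.} By \eqref{eq:vbesov}, \eqref{eq:prod}, and
\eqref{eq:negsmooth}, the last term in \eqref{eq:split} contributes
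$\lesssim h^{1/2+\gamma}\le\eta$ to $\Gamma_t$. The rest of $\Gamma_t-cU_t\Theta_t$ is the
sum, over the blocks $[a,a']$ in \eqref{eq:blocks}, of
\begin{equation}\label{eq:blockterm}
\int_a^{a'}Z_r\,dr-c\,(U_t-U_a)\int_a^{a'}\partial S_{t-r}D_r\,dr,
\end{equation}
where, for $r\in[a,a']$,
\[
Z_r=\partial S_{t-r}\big(f(O^N_r)-f(\bar O^N_r)+c\,v_rD_r\big)-c\,U_a\,\partial S_{t-r}D_r .
\]
We show that \eqref{eq:blockterm} has norm $\lesssim\mathsf w\tau^{\theta-1/2}\eta$, which is
summable. For the second term this follows from $[U_t-U_a]_{p,\infty}\lesssim\tau^{\alpha/2}$,
\eqref{eq:negsmooth}, \eqref{eq:Dbesov}, and Lemma~\ref{lem:sew}(i). For the first term it
follows from Lemma~\ref{lem:sew}(i) once we know that
\begin{equation}\label{eq:claim}
[\E_\sigma Z_r]_{p,\infty}\lesssim\mathsf w\,\tau^{-1/2}\eta\,(r-\sigma)^{\theta-1},
\qquad a\le\sigma<r\le a'.
\end{equation}

Suppose that $r-\sigma\le2h$. We have $Z_r=c(\partial S_{t-r}(yD_r)-U_a\partial S_{t-r}D_r)$
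with $y=v_r+(O_r^N+\bar O_r^N)/2$. Here $\|y\|_{(\alpha)}\lesssim1$ and
$[y-U_a]_{p,\infty}\lesssim(\tau+h)^{\alpha/2}$. Lemma~\ref{lem:comm} and \eqref{eq:Dbesov}
give $[Z_r]_{p,\infty}\lesssim\mathsf w\tau^{-1/2}(1+h/\tau)^{\alpha/2}h^\gamma$. This implies
\eqref{eq:claim}, because $1+h/\tau\le3h/(r-\sigma)$ and $\alpha/2<1-\theta$.

Suppose that $r-\sigma>2h$. Let $d=\E_\sigma D_r$ and
$y=v_\sigma+(S_{t_1}+S_{t_2})O^N_\sigma/2$, with $t_1,t_2$ as in \eqref{eq:cond}, and let $d'$
be the series in \eqref{eq:tele} for the field $D$. Then
\[
\E_\sigma Z_r=c\big(\partial S_{t-r}(yd)-U_a\partial S_{t-r}d\big)
+\frac c2\,\partial S_{t-r}\int_{t_1}^{t_2}|P_Ng_u|^2\,du+c\,\partial S_{t-r}d' .
\]
The first term satisfies \eqref{eq:claim} by Lemma~\ref{lem:comm} and \eqref{eq:Dbesov},
since $\|y\|_{(\alpha)}\lesssim1$ and $[y-U_a]_{p,\infty}\lesssim\tau^{\alpha/2}$. The second
does so because $\|P_Ng_u\|_\infty^2\lesssim u^{\gamma-1}$ and
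$ht_2^{\gamma-1}\le\eta t_2^{\theta-1}$. Finally, \eqref{eq:prod}, \eqref{eq:vbesov}, and
\eqref{eq:Dbesov} give
$\|d'\|_{(-\alpha')}\lesssim\eta(r-\sigma)^{\theta-1/2}\le\eta\,\tau^{\alpha'/2}(r-\sigma)^{\theta-1}$.
So the third term satisfies \eqref{eq:claim} by \eqref{eq:negsmooth}.
\end{proof}

\section[Time-uniform strong convergence rates]{Time-uniform strong convergence rates for truncated accelerated exponential Euler approximations}\label{sec:main}

We now combine Propositions~\ref{prop:stab}, \ref{prop:res}, and~\ref{prop:lead} to prove
the main result.

\begin{theorem}\label{thm:main}
Assume Setting~\ref{set:main}. Then, uniformly in $h\in(0,1]$ and $N\in\N\cup\{\infty\}$,
\begin{enumerate}[(i)]
\item $\tn{X-Y}_{p,q}\lesssim h^{(1+s_*)/2-\eps}+N^{\eps-s}$,
\item if $B$ is diagonal, then
$\tn{X-(Y+Q_NO)}_{p,q}\lesssim h^{(1+s_*)/2-\eps}+N^{\eps-1-s_*}$, and
\item if $B$ is diagonal and $q=\infty$, then
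\[
\tn{X-(Y+Q_NO+cY\Theta)}_{p,\infty}\lesssim h^{\min\{1,\,1/2+s\}-\eps}+N^{\eps-1-s_*}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w=Y-U$ and $b=\frac c2(\bar Y+\bar U)$. Then $X-Y=Q_NO-w$ and
$f(\bar Y)-f(\bar U)=b\bar w$. By \eqref{eq:XY} and \eqref{eq:res},
\begin{equation}\label{eq:error}
w=\Sigma-\Gamma+\mathcal T+\K_N(b\bar w),\qquad\mathcal T=\K_N\big((\chi-1)f(\bar Y)\big).
\end{equation}
By Corollary~\ref{cor:apriori}, $(|b|_{n,\infty})$ and $(|w|_{n,\infty})$ are tempered. We have
$1-\chi_t\le\ell^2\|\bar Y_t\|_\infty^{16}$, so Lemma~\ref{lem:K} gives
$\tn{\mathcal T}_{p,\infty}\lesssim\ell^2\lesssim h+N^{-2}$. Items (i) and (ii) now follow from
Propositions~\ref{prop:stab} and~\ref{prop:res}.

For (iii), denote the asserted bound by $\eta$ and let $z=w+cU\Theta$. Since
$b=c\bar U+\frac c2\bar w$, \eqref{eq:error} gives $z=\cR+\K_N(b\bar z)$ with
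\[
\cR=\Sigma+\mathcal T-(\Gamma-cU\Theta)-c^2\K_N(\bar U^2\bar\Theta)
-\tfrac{c^2}2\K_N(\bar U\bar w\bar\Theta).
\]
Item (ii) and Proposition~\ref{prop:res}(i) show that
\[
\tn{w\Theta}_{p,\infty}\lesssim(h^{1/2}+N^{\eps-1-s_*})\,h^{1/2}\le\eta .
\]
Together with Lemma~\ref{lem:K}, Proposition~\ref{prop:res}(iii), and
Proposition~\ref{prop:lead}, applied with $\min\{s,1/2\}$ in place of $s$, this gives
$\tn\cR_{p,\infty}\lesssim\eta$. As $\tn z_{p,\infty}\lesssim1$, Proposition~\ref{prop:stab}
yields $\tn z_{p,\infty}\lesssim\eta$. It remains to observe that
$X-(Y+Q_NO+cY\Theta)=-z-cw\Theta$.
\end{proof}

\section[Upper and lower bounds for concrete noises]{Upper and lower error bounds for trace-class, white, and rough noise}\label{sec:appl}

This section concerns the Dirichlet case. We write $e_n=\sqrt2\sin(n\pi\,\cdot)$ and
$\lambda_n=\pi^2n^2$.

\subsection{Verification of the regularity assumption}

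\begin{corollary}\label{cor:examples}
The assumptions of Setting~\ref{set:main} hold, and hence Theorem~\ref{thm:main} applies,
\begin{enumerate}[(i)]
\item with $q=2$ and $s=1+2\beta$ if $\beta\in(-1/4,1/2]$, $B\in\HS(H,H_\beta)$, and
$\xi\in H_{1/2+\beta}$, and
\item with $q=\infty$ if $s\in(0,2)$, $B\in L(H,H_{s/2-1/4})$, and $\xi\in H_{s/2+1/4}$.
\end{enumerate}
In particular, Theorem~\ref{thm:intro} holds.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In case (i), $\|\partial^2g_t\|_2=\|AS_tB\|_{\HS(H,H)}\lesssim t^{\beta-1}$ and
$\|AS_t\xi\|_2\lesssim t^{\beta-1/2}$. This is \eqref{eq:R}, and by \eqref{eq:heat} we may
take $s_0=s-1/2>0$. In case (ii), the Cauchy--Schwarz inequality gives, for $r<5/4$,
\[
\|AS_ty\|_\infty^2\le2\|y\|_{H_r}^2\sum_n\lambda_n^{2-2r}e^{-2\lambda_nt}
\lesssim t^{2r-5/2}\|y\|^2_{H_r}.
\]
The choices $r=s/2\pm1/4$ give \eqref{eq:R}, and we take $s_0=s$. Theorem~\ref{thm:intro}
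follows from (i) with $\beta\ge0$ and from (ii) with $s=1/2$.
\end{proof}

For the rough noises $B=(-A)^\alpha$, $\alpha\in[0,1/4)$, of \cite{LS} we have
$s=1/2-2\alpha$. The temporal order is then $3/4-\alpha$ for $Y$ and $1-2\alpha$ for
$\widetilde Y$. Both exceed $1/2$ on the whole range.

\subsection{Sharp rates for the tamed-truncated exponential Euler scheme}

Here we treat the scheme of \cite[Theorem~1.1]{HJLP} under the hypotheses of that theorem.
From \cite{HJLP} we use only the polynomial moment bound \eqref{eq:HJLPmoments}.

\begin{theorem}\label{thm:HJLP}
Let $T>0$, $c\in\R$, $\beta\in(0,1/2]$, $B\in\HS(H,H_\beta)$, $\xi\in D(A)$, $F(y)=cy'y$, and let
$X$ solve \eqref{eq:SBE}. For $M,N\in\N$ with $M\ge T$ let $h=T/M$, $t_m=mh$,
$\Delta^m_t=\int_{t_m}^tP_NB\,dW_r$, and let $\bX$ satisfy $\bX_0=P_N\xi$ and, for $m<M$,
$t\in(t_m,t_{m+1}]$,
\[
\bX_t=S_{t-t_m}\Big(\bX_{t_m}+\psi_{t_m}\Big[(t-t_m)P_NF(\bX_{t_m})
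+\frac{\Delta^m_t}{1+\|\Delta^m_t\|_H^2}\Big]\Big),
\]
where $\psi_r$ is the indicator of $\{1+\|\bar\bX_r\|_{H_{1/2}}^2\le h^{-1/19}\}$. Then
\[
\Big(\E\Big[\sup_{t\in[0,T]}\|X_t-\bX_t\|_H^p\Big]\Big)^{1/p}
\lesssim M^{\eps-1/2-\beta}+N^{\eps-1-2\beta}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:HJLP}]
Setting~\ref{set:main} holds with $q=2$ and $s=1+2\beta$. By \cite[Corollary~5.7]{HJLP},
whose hypotheses are verified in the proofs of \cite[Corollaries~5.10 and~6.1]{HJLP}, we have
for every $p$
\begin{equation}\label{eq:HJLPmoments}
\sup_{M,N}\sup_{t\in[0,T]}\E\big[\|\bX_t\|_{H_{1/2}}^p\big]<\infty .
\end{equation}
Let $V_t=\int_0^t\psi_rS_{t-\fl r}P_NF(\bar\bX_r)\,dr$, $\cR^1=V-\K_Nf(\bar\bX)$, and
$\cR^2=\bX-V-O^N$. We have $\|F(y)\|_H\lesssim\|y\|_{H_{1/2}}^2$ and
\[
1-\psi_r\le h\big(1+\|\bar\bX_r\|^2_{H_{1/2}}\big)^{19},\qquad
\|S_{t-\fl r}-S_{t-r}\|_{L(H)}\le\big(h/(t-r)\big)^{1-\eps}.
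\]
With \eqref{eq:HJLPmoments} and H\"older's inequality in time, these bounds give
\begin{equation}\label{eq:R1}
\big\|\sup\nolimits_{t\le T}\|V_t\|_{H_{1/2}}\big\|_{L^p(\Omega)}\lesssim1,\qquad
\big\|\sup\nolimits_{t\le T}\|\cR^1_t\|_H\big\|_{L^p(\Omega)}\lesssim h^{1-\eps}.
\end{equation}
Next, $\cR^2_0=0$ and, for $t\in[t_m,t_{m+1}]$,
\begin{equation}\label{eq:R2rec}
\cR^2_t=S_{t-t_m}(\cR^2_{t_m}+d^m_t)+\int_{t_m}^tS_{t-r}(S_{r-t_m}-\Id)P_NB\,dW_r,
\end{equation}
where $d^m_t=\psi_{t_m}\Delta^m_t/(1+\|\Delta^m_t\|_H^2)-\Delta^m_t$. Since
$\|d^m_t\|_H\le(1-\psi_{t_m})\|\Delta_t^m\|_H+\|\Delta_t^m\|_H^3$, the supremum of
$\|d^m_t\|_H$ over the step has $L^p$-norm $\lesssim h^{3/2}$. By the symmetry of the Gaussian
increments, the $d^m_{t_{m+1}}$ are martingale differences. At a grid point their total
contribution to $\cR^2$ therefore has norm $\lesssim M^{1/2}h^{3/2}\lesssim h$ in
$L^p(\Omega;H)$. The stochastic integrals add up to a centered Gaussian variable with second
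moment at most
\[
\sum_n\|B^*e_n\|_H^2\,\frac{\min\{1,\lambda_nh\}^2}{2\lambda_n}\le h^{1+2\beta}\|B\|^2_{\HS(H,H_\beta)}.
\]
So $\|\cR^2_{t_m}\|_{L^p(\Omega;H)}\lesssim h^{1/2+\beta}$. For a contraction semigroup on a
Hilbert space, the $L^p$-norm of the supremum of a stochastic convolution with deterministic
integrand $\Phi$ is $\lesssim(\int\|\Phi_r\|_{\HS}^2\,dr)^{1/2}$; see \cite{HS}. For the
integral in \eqref{eq:R2rec} this is $\lesssim h^{1/2+\beta}$. The maximum over the $M$ steps
costs a factor $M^{1/p}$, and $p$ is arbitrary. Hence
\begin{equation}\label{eq:R2}
\big\|\sup\nolimits_{t\le T}\|\cR^2_t\|_H\big\|_{L^p(\Omega)}\lesssim h^{1/2+\beta-\eps}.
\end{equation}

The variables $\bX_t$, $V_t$, $O_t^N$, and hence $\cR^2_t$, are bounded in
$L^p(\Omega;H_{1/2})$. The inequality $\|y\|_\infty^2\le2\|y\|_H\|y\|_{H_{1/2}}$ thus gives
$\|\cR^2_{t_m}\|_{L^p(\Omega;L^\infty)}\lesssim h^{1/4}$. Taking $p\ge4$, we see that
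$\max_m\|\cR^2_{t_m}\|_\infty$ has bounded moments. By \eqref{eq:R1} and
Corollary~\ref{cor:apriori}, so has $\max_m\|\bX_{t_m}\|_\infty$.

On $[0,T]$ let $w=\bX-U=V+\cR^2-v$, $b=\frac c2(\bar\bX+\bar U)$, and
$\cR=\Sigma-\Gamma+\cR^1+\cR^2$. By \eqref{eq:res}, $w=\cR+\K_N(b\bar w)$. For $t>T$ put
$b_t=\cR_t=0$ and define $w_t$ by this equation. The bounds above and Lemma~\ref{lem:K} give
$\tn b_{p,\infty}+\tn w_{p,2}\lesssim1$. Since $X-\bX=Q_NO-w$ on $[0,T]$, the claim follows
from Propositions~\ref{prop:stab} and~\ref{prop:res}, \eqref{eq:R1}, and \eqref{eq:R2}.
\end{proof}

\subsection{Lower error bounds}

Fix $T>0$. For a $\sigma$-algebra $\cG$ let
$\mathfrak e(\cG)=\|X_T-\E[X_T|\cG]\|_{L^2(\Omega;H)}$. This is the smallest error of any
$\cG$-measurable approximation of $X_T$. Items (i) and (ii) below carry bounds of the type
known for $c=0$ (Davie \& Gaines~\cite{DG}, M\"uller-Gronbach \& Ritter~\cite{MGR}) over to
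the nonlinear equation. The obstruction in item (iii) is absent when $c=0$.

\begin{theorem}\label{thm:lower}
Let $c\in\R$, $s\in(0,2)$, $B=(-A)^{1/4-s/2}$, $\xi\in H_{s/2+1/4}$. Then for all sufficiently
large $N,M\in\N$ and $h=T/M$,
\begin{enumerate}[(i)]
\item $\|Q_NX_T\|_{L^2(\Omega;H)}\gtrsim N^{-s}$,
\item $\mathfrak e(\sigma(W_{mh}\colon m\le M))\gtrsim h^{s/2}$, and
\item $\mathfrak e(\sigma(O_{mh}\colon m\le M))\gtrsim h^{(1+s)/2}$ if $c\ne0$ and $s<1$.
\end{enumerate}
\end{theorem}

This operator $B$ lies in $\HS(H,H_\beta)$ whenever $s>1+2\beta$. Letting $s$ decrease to
$1+2\beta$ shows that, for $\beta<1/2$, neither order in Theorem~\ref{thm:HJLP} can be
increased.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $o^k=\langle e_k,O\rangle_H$, $W^k=\langle e_k,W\rangle_H$, and
$b_k=\lambda_k^{1/4-s/2}$. The $o^k$ are independent Ornstein--Uhlenbeck processes, and
$\Var(o^k_T)\gtrsim k^{-1-2s}$. By Lemma~\ref{lem:v},
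$\|Q_Lv_T\|_{L^2(\Omega;H)}\lesssim L^{\eps-1-s_*}=o(L^{-s})$ as $L\to\infty$. This proves (i).
It also shows, for every $\cG$ and $L\in\N$, that
\begin{equation}\label{eq:lowgen}
\mathfrak e(\cG)\ge\Big(\sum_{k>L}\E[\Var(o^k_T|\cG)]\Big)^{1/2}-CL^{\eps-1-s_*}.
\end{equation}
For (ii) take $L=\lceil h^{-1/2}\rceil$. Conditioning in addition on $\mathcal F_{T-h}$, we
get for $k>L$
\[
\E[\Var(o_T^k|\cG)]\ge b_k^2\min_{a\in\R}\int_0^h(e^{-\lambda_ku}-a)^2\,du
\ge b_k^2\Big(\frac{1-e^{-2\lambda_kh}}{2\lambda_k}-\frac1{\lambda_k^2h}\Big)\gtrsim k^{-1-2s}.
\]
So \eqref{eq:lowgen} gives (ii).

For (iii) take $N=\infty$ and $\cG=\sigma(O_{mh}\colon m\le M)$. Then $Y_T$ is $\cG$-measurable,
and the Gaussian field $\Theta^\circ=\Theta_T-\E[\Theta_T|\cG]$ is independent of $\cG$. As
$\min\{1,1/2+s\}>(1+s)/2$, Theorem~\ref{thm:main}(iii) gives
\begin{equation}\label{eq:lowthree}
\mathfrak e(\cG)=|c|\Big(\int_0^1\E[Y_T(x)^2]\,\E[\Theta^\circ(x)^2]\,dx\Big)^{1/2}+o(h^{(1+s)/2}).
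\end{equation}
Write $\Theta_t=\sum_k\Theta^k_t\sqrt2\cos(k\pi\,\cdot)$. Each $\Theta^k$ depends only on $W^k$.
For grid points $t\ge h$ the stochastic Fubini theorem gives
\begin{equation}\label{eq:thetarec}
\Theta^k_t=e^{-\lambda_kh}\Theta^k_{t-h}
+\pi k\Big[\Big(he^{-\lambda_kh}-\frac{1-e^{-\lambda_kh}}{\lambda_k}\Big)o^k_{t-h}
+b_k\int_{t-h}^t(t-r)e^{-\lambda_k(t-r)}\,dW^k_r\Big].
\end{equation}
Conditioning in addition on $\mathcal F_{T-h}$, we get for $k\le h^{-1/2}$
\[
\Var(\Theta^k_T|\cG)\ge\lambda_kb_k^2\min_{a\in\R}\int_0^h(u-a)^2e^{-2\lambda_ku}\,du
\gtrsim k^{3-2s}h^3 .
\]
Since $\cos^2(k\pi x)+\cos^2(2k\pi x)\ge7/16$, it follows for almost all $x$ that
\[
\E[\Theta^\circ(x)^2]=2\sum_k\cos^2(k\pi x)\Var(\Theta^k_T|\cG)
\gtrsim h^3\sum_{k\le h^{-1/2}/2}k^{3-2s}\gtrsim h^{1+s}.
\]
Finally, $\E\|Y_T\|_H^2$ tends to $\E\|X_T\|_H^2$, which is positive by (i). Now
\eqref{eq:lowthree} proves (iii).
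\end{proof}

\begin{corollary}\label{cor:minimal}
Let $c\in\R$, $B=\Id_H$, $\xi\in H_{1/2}$, and let $\mathfrak e_n$ be the infimum of
$\mathfrak e(\cG)$ over all $\cG$ generated by $n$ integrals
$\int_0^T\langle\varphi_r,dW_r\rangle_H$ with deterministic $\varphi\in L^2([0,T];H)$. For large
$n$ let $M=\lceil n^{11/20}\rceil$, $N=\lceil n^{2/5}\rceil$, $h=T/M$, $n'=n-2MN$, and
$\widehat X^n=Y_T+cY_T\Theta_T+(P_{n'}-P_N)O_T$. Then $\widehat X^n$ is a function of at most $n$
such integrals, and
\[
\lim_{n\to\infty}\sqrt n\,\mathfrak e_n
=\lim_{n\to\infty}\sqrt n\,\|X_T-\widehat X^n\|_{L^2(\Omega;H)}=\frac1{\sqrt2\,\pi}.
\]
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:minimal}]
By \eqref{eq:schemeintro} and \eqref{eq:thetarec}, $Y_T$ and $\Theta_T$ require $2MN=o(n)$
integrals, and $(P_{n'}-P_N)O_T$ requires $n'-N$ more. The variances
$\sigma_k^2=\Var(o_T^k)=\int_0^Te^{-2\lambda_ku}\,du$ decrease in $k$, and
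$\sum_{k>n}\sigma_k^2\sim(2\pi^2n)^{-1}$. Theorem~\ref{thm:main}(iii) with $s=1/2$ gives
\[
\mathfrak e_n\le\|X_T-\widehat X^n\|_{L^2(\Omega;H)}
\le\|Q_{n'}O_T\|_{L^2(\Omega;H)}+o(n^{-1/2})=(1+o(1))(2\pi^2n)^{-1/2}.
\]
Conversely, let $\cG$ be generated by $n$ Wiener integrals. On the first Wiener chaos,
$\E[\,\cdot\,|\cG]$ is an orthogonal projection of rank at most $n$, and the variables
$(o^k_T-\E o^k_T)/\sigma_k$ are orthonormal. Hence $\Var(o_T^k|\cG)=(1-a_k)\sigma_k^2$ with
$a_k\in[0,1]$ and $\sum_ka_k\le n$. It follows that
$\sum_{k>L}\Var(o^k_T|\cG)\ge\sum_{k>L+n}\sigma_k^2$. Now \eqref{eq:lowgen} with
$L=\lceil n^{1/2}\rceil$ gives $\mathfrak e_n\ge(1-o(1))(2\pi^2n)^{-1/2}$.
\end{proof}

\end{document}
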